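\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SAut}{\Sigma\mathrm{Aut}}
\newcommand{\SOut}{\Sigma\mathrm{Out}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator{\FR}{FR}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
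\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Labelled graphs and $H_\ast(\Aut(G_1\ast\cdots\ast G_n\ast F_r))$]{Labelled graphs and the integral homology of the automorphism group of a free product with infinite cyclic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffin calculated the integral homology of $\Aut(G)$ for free products $G$ without infinite cyclic factors. We allow $r$ such factors and calculate $H_i(\Aut(G),\ZZ)$ for $2r\geq 3i+4$, whatever the other factors may be. The slope of this range is optimal. The main tool is a degree theorem for a moduli space of labelled graphs. We also show that the stability conjecture of Hatcher and Wahl holds for all finitely generated groups and fails for a countable group.
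\end{abstract}

\maketitle

\section*{Introduction}
Let $\bG=(G_1,\ldots,G_n)$ be a tuple of non-trivial groups, let $F_r$ be free of rank $r$, and put
\[ G=G_1\ast\cdots\ast G_n\ast F_r. \]
Our subject is the group $\SAut(G)$ of automorphisms which permute the conjugacy classes of the subgroups $G_i$. If each $G_i$ is freely indecomposable and not infinite cyclic, we speak of a \emph{Grushko decomposition}, and then $\SAut(G)=\Aut(G)$ by the Kurosh subgroup theorem. Every finitely generated group has a Grushko decomposition.

For $r=0$, Griffin~\cite{Gr} proved that the Fouxe-Rabinovitch group $\FR(G)$ has the homology of $G^{n-1}$, and he decomposed the homology of $\Aut(G)$ as a sum over planted forests. He left open the case $r>0$. There $\Aut(F_r)$ is a retract of $\SAut(G)$, and for general $r$ its homology is known only in a stable range. Galatius~\cite{Ga} showed that $\sym_\infty\to\Aut_\infty=\colim_r\Aut(F_r)$ is a homology isomorphism. Wang~\cite{Wa} recently showed that the stable range modulo $2$ has slope exactly $2/3$.

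Hatcher and Wahl~\cite{HW2} conjectured that $H_i(\Aut(K^{\ast m}))$ is independent of $m\geq 2i+2$ for every group $K$. They proved this for certain $3$-manifold groups; see also~\cite{RW}. Their results in~\cite{HW1,HW2} also determine the homology of $\SAut(G)$ in a range of slope $1/2$ when every $G_i$ is $\ZZ$. Collinet, Djament and Griffin~\cite{CDG} proved the conjecture when $K$ has a Grushko decomposition with $r=0$. In a 2013 seminar Griffin~\cite{Gr2} announced a proof for general free products, by reduction to the $3$-manifold case using a moduli space of vertex-labelled graphs. We know of no written account of it.

We first study the group $A_r$ of tuples $(\phi;w_1,\ldots,w_n)$ with $\phi\in\Aut(G)$, $w_i\in G$ and $\phi(g)=w_igw_i^{-1}$ for $g\in G_i$. When $r=0$ this is $\FR(G)\rtimes\prod_iG_i$. Killing the $G_i$ defines maps from $A_r$ and from $\SAut(G)$ to $\Aut(F_r)$. Homology is integral unless we say otherwise.

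\begin{mainthm}\label{thm_A}
The map $H_i(A_r)\to H_i(\Aut_\infty)$ is an isomorphism for $2r\geq 3i+4$ and a surjection for $2r\geq 3i+1$.
\end{mainthm}

The factors reappear in the homology of $\SAut(G)$ through the space
\[ X_\bG=B\hAut(BG_1\sqcup\cdots\sqcup BG_n), \]
where $\hAut$ denotes the monoid of self homotopy equivalences. Its only homotopy groups are $\pi_1=(\prod_i\Out(G_i))\rtimes\sym_\bG$ and $\pi_2=\prod_iZ(G_i)$. Here $\sym_\bG$ permutes isomorphic factors.

\begin{mainthm}\label{thm_aut}
There is a map $B\SAut(G)\to B\Aut_\infty\times X_\bG$ which induces
\[ H_i(\SAut(G))\cong H_i(B\sym_\infty\times X_\bG)\qquad\text{for }2r\geq 3i+4. \]
In particular this calculates $H_i(\Aut(G))$ for every finitely generated group whose Grushko decomposition has $2r\geq 3i+4$. For no tuple $\bG$ is the map a homology isomorphism in a range $i\leq\lambda r-c$ with $\lambda>2/3$.
\end{mainthm}

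The range depends on neither the number nor the nature of the $G_i$. Its optimality is deduced from Wang's theorem. Our last theorem decides the conjecture of Hatcher and Wahl. Its first half includes the statement announced in~\cite{Gr2}, for groups with Grushko decompositions.

\begin{mainthm}\label{thm_HW}
\textup{(a)} If $H$ and $K$ have Grushko decompositions, then
\[ H_i(\Aut(H\ast K^{\ast m}))\to H_i(\Aut(H\ast K^{\ast(m+1)})) \]
is an isomorphism for $m\geq 2i+2$ and a surjection for $m\geq 2i$.

\textup{(b)} If $K$ is the free product of the groups $\ZZ/p$ over all primes $p$, then the map $H_1(\Aut(K^{\ast m}))\to H_1(\Aut(K^{\ast(m+1)}))$ is not surjective for any $m\geq1$.
\end{mainthm}

We do not calculate the homology outside the stable range. Proposition~\ref{prop_cup} exhibits an obstacle which is absent from Griffin's formula for $\FR(G)$: already for $r=2$, the cup products of the factors affect the Betti numbers.

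In place of Griffin's cactus products we use graphs attached to the spaces $BG_i$. Such moduli spaces were considered by Hatcher in a lecture on their stable homology~\cite{Ha}, and we claim no priority for the limit $r\to\infty$ over a connected space. Their asphericity is due to Bianchi~\cite{Bi}, in a different model. A related homotopy colimit appears in~\cite{BBS}. Our key estimate, Theorem~\ref{thm_degree}, extends a homological form of the Degree Theorem of Hatcher and Vogtmann~\cite{HV1} to arbitrary free products.

Section~\ref{sec_prelim} relates $A_r$ to $\SAut(G)$ and recalls facts about the homology of categories. Section~\ref{sec_moduli} introduces the moduli space, and Section~\ref{sec_degree} proves the degree theorem. Section~\ref{sec_stability} establishes stability in $r$, and Section~\ref{sec_stable} identifies the limit. The main theorems are proved in Section~\ref{sec_aut}.

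\section{Preliminaries}\label{sec_prelim}
\subsection{A fibration of automorphism groups}
Let $S$ be a finite non-empty set and let $\bG=(G_u)_{u\in S}$ be any tuple of groups, possibly trivial. Put $G=(\ast_uG_u)\ast F_r$. Let $\Pi$ be the groupoid with object set $S$ in which each set of arrows is a copy of $G$. It is obtained from the subgroupoid $\bigsqcup_uG_u$ by freely adjoining $|S|-1+r$ arrows. Define $A_r(\bG)$ to be the group of automorphisms of $\Pi$ which are the identity on $\bigsqcup_uG_u$. Taking pushouts makes $A_r(\bG)$ a functor of $\bG$, and this functor commutes with filtered colimits.

Now let $\bG=(G_1,\ldots,G_n)$ consist of non-trivial groups, and write $\bG_+$ for the tuple obtained by adding $G_0=1$. Then $A_r=A_r(\bG_+)$. Write $\SOut(G)$ for the image of $\SAut(G)$ in $\Out(G)$.

\begin{proposition}\label{prop_fib}
There is a homotopy fibre sequence
\[ BA_r\to B\SAut(G)\to X_\bG, \]
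compatible with adding a free factor to $G$. If $n,r\geq1$, it maps over $X_\bG$ to a homotopy fibre sequence $BA_r(\bG)\to B\SOut(G)\to X_\bG$.
\end{proposition}
\begin{proof}
Let $E$ be the group of automorphisms of the groupoid $\Pi$ of $\bG_+$ which fix the object $0$ and preserve $\bigsqcup_iG_i$. Such an automorphism permutes the objects by some $\tau$ and takes an arrow $g\colon i\to j$ to $w_i^{-1}\phi(g)w_j$. Here $w_0=1$, and $\phi\in\Aut(G)$ satisfies $\phi(G_i)=w_iG_{\tau(i)}w_i^{-1}$. The $G_i$ are self-normalising and pairwise non-conjugate, so $E\to\SAut(G)$ is onto with kernel $P=\prod_iG_i$. Restriction to $\bigsqcup_iG_i$ is a surjection from $E$ to $\Delta=(\prod_i\Aut(G_i))\rtimes\sym_\bG$. It has kernel $A_r$ and is split by taking all $w_i=1$.

Both $P\to E$ and $P\to\Delta$ are crossed modules. Their nerves are simplicial groups and form an extension
\[ 1\to A_r\to E/\!\!/P\to\Delta/\!\!/P\to1. \]
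The middle term is equivalent to $E/P=\SAut(G)$. The last term is the nerve of the groupoid of automorphisms of $\bigsqcup_iG_i$ and natural isomorphisms, so it is equivalent to $\hAut(\bigsqcup_iBG_i)$. Now take classifying spaces. Omitting the object $0$ gives the second sequence; $P$ still embeds because $G$ has trivial centre.
\end{proof}

\subsection{Some homological considerations}
Our complexes are non-negatively graded and degreewise free. For a real number $k$, a complex is \emph{$k$-connective} if its homology vanishes in degrees less than $k$. Connectivities add under tensor products. The \emph{cone} of a map of spaces or groups is the mapping cone on chains.

For a functor $\Phi$ from a small category $\cC$ to complexes, let $C(\cC;\Phi)$ be the total complex of $\bigoplus_{c_0\to\cdots\to c_q}\Phi(c_0)$. This construction is exact in $\Phi$, preserves quasi-isomorphisms and satisfies the K\"unneth formula. We use three further standard facts.
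\begin{itemize}
\item[(C1)] Let $D$ be a set-valued functor on $\cC$, and let $\int D$ be its category of elements $(c,d)$, $d\in D(c)$. Then $C(\int D;\Psi)=C(\cC;c\mapsto\bigoplus_{d}\Psi(c,d))$.
\item[(C2)] If $f\colon\cC'\to\cC$ has contractible comma categories $c/f$, then $C(\cC';\Phi f)\simeq C(\cC;\Phi)$. This applies whenever $f$ has a left adjoint.
\item[(C3)] Suppose that the objects of $\cC$ are divided between full subcategories $\cU$ and $\cV$, with no morphisms from $\cV$ to $\cU$. Then
\[ C(\cC;\Phi)/C(\cU;\Phi)\simeq C\bigl(\cV;\,v\mapsto\cone(C(\cU/v;\Phi)\to\Phi(v))\bigr). \]
\end{itemize}
For (C3), note that $c\mapsto C(\cU/c;\Phi)$ is the derived left Kan extension of $\Phi|_\cU$. Its homology over $\cC$ is that of $C(\cU;\Phi)$, and its map to $\Phi$ is a quasi-isomorphism at the objects of $\cU$.

\section{The moduli space of labelled graphs}\label{sec_moduli}
\subsection{Labelled graphs}
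An \emph{$S$-graph} is a finite graph whose vertex set contains $S$, such that each component meets $S$ and each vertex outside $S$ has valence at least three. The vertices in $S$ are called \emph{special}. A morphism collapses a forest with at most one special vertex in each component, and then applies an isomorphism fixing $S$. This defines a category $\cG(S)$. The connected graphs of rank $r$ form a subcategory $\cG_r(S)$.

Let $L_u(\Gamma)$ be the set of half-edges at $u\in S$. A morphism $f\colon\Gamma\to\Gamma'$ induces a map
\[ f^\ast\colon L_u(\Gamma')\to L_u(\Gamma), \]
taking $\ell$ to the first half-edge of the reduced path which runs from $u$ through the tree $f^{-1}(u)$ and leaves along $\ell$. By the valence condition $f^\ast$ is surjective, and it is bijective exactly when $f^{-1}(u)$ is a point.

\begin{definition}
For a tuple $\bY=(Y_u)_{u\in S}$ of simplicial sets, the \emph{moduli space of labelled graphs} of rank $r$ is
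\[ \cM_r\bY=\hocolim_{\Gamma\in\cG_r(S)}\ \prod_{u\in S}Y_u^{L_u(\Gamma)}. \]
\end{definition}

\subsection{Asphericity}
Suppose that the $G_u$ are finitely generated and non-trivial, and that $|S|+r\geq2$. Consider the minimal $G$-trees with trivial edge stabilisers whose non-trivial vertex stabilisers are exactly the conjugates of the $G_u$, and whose other vertices have valence at least three. With equivariant collapses as morphisms, they form a category equivalent to a poset. Its nerve is the spine of the outer space of Guirardel and Levitt, which is contractible~\cite[Corollary 4.4]{GL}. From this we deduce the version of \cite[Theorem B]{Bi} that we need.

\begin{theorem}\label{thm_asph}
For any tuple $\bG$ and $Y_u=BG_u$, we have $\cM_r\bY\simeq BA_r(\bG)$.
\end{theorem}
\begin{proof}
By Thomason's theorem~\cite{Th}, $\cM_r\bY$ is equivalent to the nerve of a category $\cC$ with the objects of $\cG_r(S)$. A morphism $\Gamma\to\Gamma'$ of $\cC$ is a morphism $f$ of graphs together with an element $\lambda\in\prod_uG_u^{L_u(\Gamma')}$.

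Regard $\Gamma$ as a graph of groups with $G_u$ at $u$ and trivial groups elsewhere. Let $\Pi(\Gamma)$ be its fundamental groupoid on the base points $S$. A collapse induces an isomorphism of these groupoids. The element $\lambda$ acts by inserting $\lambda(\ell)^{-1}$ into a path whenever it leaves a special vertex along $\ell$, and $\lambda(\ell)$ whenever it arrives along $\ell$. By the definition of $f^\ast$, this makes $\Pi(-)$ a functor on $\cC$.

A \emph{marking} is an isomorphism $\Pi(\Gamma)\to\Pi$ which is the identity on $\bigsqcup_uG_u$. The marked graphs form a principal $A_r(\bG)$-covering $\widetilde\cC$ of $\cC$. It is classified by a map $B\cC\to BA_r(\bG)$ which is natural in $\bG$. Weak equivalences are closed under filtered colimits and retracts, so we may assume that the $G_u$ are finitely generated and non-trivial. The case $|S|+r=1$ is trivial. Otherwise it suffices to identify $\widetilde\cC$ with the category of trees above.

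Let $T$ be such a tree and $x_u$ the vertex fixed by $G_u$. A \emph{framing} of $T$ is a choice of lift $\tilde\ell$ at $x_u$ for each $u$ and each $\ell\in L_u(T/G)$. A framing gives a marking of $T/G$ as follows. Take a path which leaves a special vertex along $\ell$ and next meets one along $\ell'$. Its lift starting along $\tilde\ell$ ends along $g\tilde\ell'$ for a unique $g\in G$, and we send the path to $g$. By Bass--Serre theory every marked graph arises in this way, from a framed tree which is unique up to unique isomorphism.

The elements $\lambda$ permute the framings of a given tree simply transitively. A collapse $T\to T'$ of framed trees induces a morphism $f$ of quotients. It also carries the framing of $T$ to a framing of $T'$, which differs from the given one by a unique $\lambda$. Conversely a morphism of marked graphs lifts to a unique collapse of trees. So passing to the Bass--Serre tree is an equivalence of categories.
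\end{proof}

In particular $B\cG_r(\{0\})\simeq B\Aut(F_r)$. The inclusion $A_r\to A_{r+1}$ is induced by the functor $\sigma$ which adds a loop at $0$.

\section{A degree theorem}\label{sec_degree}
A \emph{coefficient system} is a contravariant functor from finite sets and surjections to complexes. There are two basic examples.
\begin{itemize}
\item The system $\delta$ is $\ZZ$ on one-element sets and zero on all others.
\item For a connected simplicial set $Y$, put $\Phi_Y(L)=C_\ast(Y^L)$.
\end{itemize}
Given a system $\Phi_u$ for each $u\in S$, write
\[ C_g(S;\Phi)=C\Bigl(\cG_g(S);\ \Gamma\mapsto\bigotimes_{u\in S}\Phi_u(L_u(\Gamma))\Bigr). \]
For $\Phi_u=\Phi_{Y_u}$ this calculates the homology of $\cM_g\bY$. We estimate its connectivity by alternating two operations. In describing them we exclude the one-point graph, that is, the case $g=0$, $|S|=1$.

\subsection{Cutting a vertex}
To \emph{cut} $\Gamma$ at $u$ is to replace $u$ by one new leaf for each half-edge at $u$. The resulting components are the \emph{branches} at $u$. A branch has \emph{type} $(h,s,I)$ if it has rank $h$, has $s\geq1$ new leaves, and meets $S-\{u\}$ in $I$. The type $(0,1,\emptyset)$ does not occur. Write $[s]=\{1,\ldots,s\}$, and let $W(h,s,I)$ be the complex $C_h([s]\sqcup I;-)$ with the system $\delta$ at each point of $[s]$ and $\Phi_v$ at $v\in I$.

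\begin{lemma}\label{lem_cut}
The complex $C_g(S;\Phi)$ has a finite filtration by the valence $b\geq1$ of $u$, with quotients $\Phi_u([b])\otimes_{\sym_b}D_b$. Here $D_b$ is a complex of free $\ZZ\sym_b$-modules. It is quasi-isomorphic to a direct sum of complexes $\bigotimes_jW(g_j,s_j,I_j)$, with one factor for each branch, where
\begin{equation}\label{eq_types}
\sum_js_j=b,\qquad \sum_j(g_j+s_j-1)=g,\qquad \bigsqcup_jI_j=S-\{u\}.
\end{equation}
\end{lemma}
\begin{proof}
Filter $\Phi_u$ by the subfunctors supported on sets with at least $b$ elements. The quotients are $L\mapsto\Phi_u([b])\otimes_{\sym_b}\ZZ[\mathrm{Bij}(L,[b])]$. Let $D_b$ be the complex obtained by putting the system $\ZZ[\mathrm{Bij}(-,[b])]$ at $u$.

Apply (C1) to the functor sending $\Gamma$ to the set of surjections $L_u(\Gamma)\to[b]$. Such a surjection divides $u$ into $b$ special vertices, none of them isolated. The category of elements is therefore equivalent to a disjoint union of categories $\prod_j\cG_{g_j}([s_j]\sqcup I_j)$ satisfying~\eqref{eq_types}. Placing $\delta$ at the new vertices selects the bijections. The K\"unneth formula finishes the proof.
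\end{proof}

\begin{example}\label{ex_tripod}
Up to equivalence, $\cG_0([3])$ consists of the tripod and its three collapses. So $W(0,3,\emptyset)$ has homology $\ker(\ZZ^3\to\ZZ)$, concentrated in degree one. The $\sym_3$-coinvariants of this lattice vanish: $e_1-e_2$, $e_2-e_3$ and their sum lie in one orbit.
\end{example}

\subsection{Removing a leaf}
For a finite set $L$ put $L_+=L\sqcup\{+\}$. Let $\cP(L)$ be the poset of non-empty subsets of $L$, with an arrow $T\to T'$ when $T\supseteq T'$. Write $L_+/T$ for the quotient which identifies all of $T$ with $+$. The \emph{derivative} of a system $\Phi$ is
\[ \partial\Phi(L)=\cone\Bigl(C\bigl(\cP(L);\,T\mapsto\Phi(L_+/T)\bigr)\to\Phi(L_+)\Bigr). \]
Taking preimages of subsets makes $\partial\Phi$ a coefficient system.

\begin{lemma}\label{lem_der}
If $\Phi$ is $\delta$ or $\Phi_Y$, then $\partial\Phi(L)$ is $|L|$-connective. The homology of $\partial\delta(L)$ is the sign representation of the permutations of $L$, in degree $|L|$.
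\end{lemma}
\begin{proof}
We may assume $L\neq\emptyset$. For $\delta$ we have $\delta(L_+)=0$, and only $T=L$ contributes. We obtain the suspension of the chains on the simplex spanned by $L$, relative to its boundary.

For $\Phi_Y$, the coordinate $+$ fibres each $Y^{L_+/T}$ over $Y$, compatibly with the inclusions. The fibres over $y$ are the subspaces $Y^{L-T}\times\{y\}^T$ of $Y^L$. Homotopy colimits over a fixed base commute with homotopy fibres. So $\partial\Phi_Y(L)$ is the chain complex of a pair over $Y$ whose homotopy fibre is the product of pairs $(Y,y)^L$. This fibre is $|L|$-connective because $Y$ is connected. Now use the Serre spectral sequence.
\end{proof}

\begin{lemma}\label{lem_leaf}
Suppose that $\Phi_p=\delta$ for some $p\in S$. Then
\[ C_g(S;\Phi)\simeq\bigoplus_{u\in S-\{p\}}C_g(S-\{p\};\partial_u\Phi), \]
where $\partial_u\Phi$ has $\partial\Phi_u$ at $u$ and $\Phi_v$ at each other $v$.
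\end{lemma}
\begin{proof}
Write $\Psi$ for the coefficient functor on $\cG_g(S)$. Let $\cV_u$ consist of the graphs in which $p$ is a leaf adjacent to the special vertex $u$. The edge at $p$ cannot then be collapsed, so no morphism leaves $\cV_u$. Deleting $p$ and its edge gives $\cV_u\simeq\cG_g(S-\{p\})$. Let $\cU$ be the complement of $\bigsqcup_u\cV_u$.

Inside $\cU$ consider the graphs in which $p$ has valence at least two. Their inclusion has a left adjoint, which collapses the edge at $p$ if $p$ is a leaf. Since $\Psi$ vanishes on these graphs, $C(\cU;\Psi)$ is acyclic by (C2). By (C3) it remains to identify $C(\cU/\Gamma;\Psi)$ for $\Gamma\in\cV_u$.

Write $L_u(\Gamma)=L_+$, where $+$ belongs to the edge at $p$. Let $f\colon\Gamma'\to\Gamma$ be an object of $\cU/\Gamma$. Then $p$ is a leaf of $\Gamma'$, adjacent to a non-special vertex of the tree $f^{-1}(u)$. Let $\gamma_1,\ldots,\gamma_k$ be the edges of the path from $u$ to this vertex. Let $T_j\subseteq L$ consist of the half-edges which leave the tree beyond $\gamma_j$. The valence condition gives $T_1\supsetneq\cdots\supsetneq T_k\neq\emptyset$. The map $f^\ast$ factors through $L_+/T_1$, so the functor $f\mapsto T_1$ induces
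\begin{equation}\label{eq_compare}
C(\cU/\Gamma;\Psi)\to C\bigl(\cP(L);\Phi_u(L_+/-)\bigr)\otimes\bigotimes_{v\neq p,u}\Phi_v(L_v(\Gamma)).
\end{equation}
This map is natural in $\Gamma$ and commutes with the maps to $\Psi(\Gamma)$.

Call $f$ \emph{linear} if it collapses only $\gamma_1,\ldots,\gamma_k$. The inclusion of the linear objects has a left adjoint, which collapses the other edges of the forest. The linear objects form a category equivalent to the poset of non-empty chains in $\cP(L)$, with arrows to subchains. On them the two coefficient functors in~\eqref{eq_compare} agree. For each $T$, the chains with $T_1\subseteq T$ form the barycentric subdivision of $\cP(T)$, which is contractible. Two applications of (C2) show that~\eqref{eq_compare} is a quasi-isomorphism. Taking cones gives the lemma.
\end{proof}

\subsection{The connectivity estimate}
\begin{theorem}\label{thm_degree}
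Suppose that each $\Phi_u$ is $\delta$ or of the form $\Phi_Y$, and that at least one is $\delta$. Then $C_g(S;\Phi)$ is $(2g-2+|S|)$-connective. In particular $W(g,s,I)$ is $(2g-2+s+|I|)$-connective.
\end{theorem}
\begin{proof}
We use induction on $\mu=2g-2+|S|$. There is nothing to prove if $\mu\leq0$. Otherwise choose $p$ with $\Phi_p=\delta$. By Lemma~\ref{lem_leaf} it suffices to treat each $C_g(S-\{p\};\partial_u\Phi)$. Since $\mu>0$ this is not the case of the one-point graph, so we may cut at $u$. The quotients are $\partial\Phi_u([b])\otimes_{\sym_b}D_b$ with $b\geq1$.

Consider a summand $\bigotimes_jW(g_j,s_j,I_j)$ of $D_b$, and put $\mu_j=2g_j-2+s_j+|I_j|$. These numbers are non-negative, and~\eqref{eq_types} gives
\[ \sum_j\mu_j=2g-b+(|S|-2)=\mu-b. \]
Thus $\mu_j<\mu$. Each factor has a vertex with system $\delta$, so by induction $D_b$ is $(\mu-b)$-connective. By Lemma~\ref{lem_der} the complex $\partial\Phi_u([b])$ is $b$-connective. As $D_b$ is free over $\ZZ\sym_b$, each quotient is $\mu$-connective.
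\end{proof}

\section{Stability in the free rank}\label{sec_stability}
\subsection{Free groups}
Modulo $2$ the next statement is due to Wang~\cite{Wa}. We need it integrally, so we give a proof at all primes. The use of Dyer--Lashof operations follows the method of Galatius, Kupers and Randal-Williams~\cite{GKR}.

\begin{proposition}\label{prop_free}
The cone $K_r$ of $\Aut(F_{r-1})\to\Aut(F_r)$ is $\frac23(r-1)$-connective.
\end{proposition}
\begin{proof}
The homology groups are finitely generated, so we may work over $\FF_p$. Wedge sum makes $\cG=\cG(\{0\})$ symmetric monoidal, and we pass to a strictly associative model. Then $R=C_\ast(B\cG;\FF_p)$ is a differential algebra, graded by rank $r$ and homological degree $d$. Let $\sigma$ be the $0$-cycle given by a single loop. We must study the cone $K$ of left multiplication by $\sigma$.

Filter $R$ by $2r-|L_0(\Gamma)|$. This filtration is multiplicative, and finite in each rank. The associated graded complex splits according to the number of branches at $0$. The part with one branch is the reduced chain complex of a pointed space $V$. By Lemma~\ref{lem_cut} it is the sum of the homotopy orbits $W(g,s,\emptyset)_{h\sym_s}$, placed in rank $g+s-1$.

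The part with $j$ branches is the extended power $(V^{\wedge j})_{h\sym_j}$. To see this, apply (C1) to the functor of partitions of the set of branches into $j$ blocks. Its category of elements is equivalent to $\cG_{>0}\wr\sym_j$, and a graph with $j$ branches has just one such partition. By~\cite[I.4]{CLM}, it follows that $H_\ast(\mathrm{gr}\,R)$ is a free graded commutative algebra. Its generators are certain iterated Dyer--Lashof operations, including the empty one, on a basis of $\widetilde H_\ast(V)$.

By Theorem~\ref{thm_degree} and Example~\ref{ex_tripod}, every basis element other than $\sigma$ has $3d\geq2r$. An operation multiplies $r$ by $p$ and multiplies $d$ by at least $p$. For odd $p$ the first operation on $\sigma$ has $d\geq2p-3\geq p$. For $p=2$, the only further generator with $3d<2r$ is $\xi=Q^1\sigma$, with $(r,d)=(2,1)$. Indeed $Q^2\sigma$ and $Q^2\xi$ lie in bidegrees $(2,2)$ and $(4,3)$. If $p$ is odd, we conclude that $H_\ast(K)$ vanishes for $3d<2r$.

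Let $p=2$. The exchange of two loops is a cycle of filtration zero representing $\xi$. Right multiplication by it is a self-map of $K$, whose cone has no homology for $3d<2r$. Dividing by $\xi$ lowers $2r-3d$ by one. Hence every class of $H_\ast(K)$ with $2r-3d\geq3$ is divisible by $\xi^3$.

Let $\epsilon\in H_1(\Aut(F_1);\FF_2)$ be the non-zero class. Then $\tau=\xi+\sigma\epsilon$ is the class of an automorphism of determinant one. So $\sigma\tau=0$, because the determinant one subgroup of $\Aut(F_3)$ is perfect. The Cartan formula gives
\[ 0=Q^2(\sigma\tau)=\sigma^2Q^2\tau+\xi\tau^2=\xi^3+\sigma^2(Q^2\tau+\xi\epsilon^2). \]
The right $H_\ast(R)$-module $H_\ast(K)$ is an extension of the kernel of $\sigma$ by its cokernel. It is therefore killed by $\sigma^2$, hence by $\xi^3$. So it vanishes for $2r-3d\geq3$.
\end{proof}

\subsection{Free products}
Put $S=\{0,\ldots,n\}$, let $Y_0$ be a point and let $Y_i=BG_i$. Write $\Psi(\Gamma)=\bigotimes_iC_\ast(Y_i^{L_i(\Gamma)})$, so that $C(\cG_r(S);\Psi)\simeq C_\ast(A_r)$. The following description is valid in all degrees.

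\begin{theorem}\label{thm_filtration}
There are $j$-connective complexes $N_j$, independent of $r$, and a filtration of $C(\cG_r(S);\Psi)$ with quotients quasi-isomorphic to
\[ C_\ast(\Aut(F_{r-j}))\otimes N_j,\qquad 0\leq j\leq r. \]
The map $\sigma$ preserves the filtration and acts on the quotients by stabilising the first factor.
\end{theorem}
\begin{proof}
The \emph{core} of $\Gamma$ is the subgraph formed by $0$ and those branches at $0$ which meet $[n]$. A collapse cannot increase the rank of the core. Hence $\Psi$ is filtered by this rank, with quotients $\Psi_j$ supported on the graphs whose core has rank $j$. Put $N_j=C(\cG_j(S);\Psi_j)$.

Consider the wedge functor $\cG_{r-j}(\{0\})\times\cG_j(S)\to\cG_r(S)$. Its source is equivalent to a category of elements: assign to $\Gamma$ the set of unions of branches which miss $[n]$ and have rank $r-j$. Give the source the coefficients $\Psi_j$ of its second factor. They vanish unless the union is the whole complement of the core. So (C1) gives
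\[ C(\cG_r(S);\Psi_j)\simeq C_\ast(\Aut(F_{r-j}))\otimes N_j, \]
compatibly with adding a loop.

Finally, filter $N_j$ by the valence of $0$. Of the summands in Lemma~\ref{lem_cut}, exactly those with every $I_k$ non-empty occur. By Theorem~\ref{thm_degree} their connectivity is at least
\[ \sum_k(2g_k-2+s_k+|I_k|)\geq\sum_k(g_k+s_k-1)=j. \qedhere \]
\end{proof}

\begin{corollary}\label{cor_stab}
The cone of $A_r\to A_{r+1}$ is $\frac23r$-connective.
\end{corollary}
\begin{proof}
It is filtered with quotients $K_{r+1-j}\otimes N_j$, where $K_0=\ZZ$. By Proposition~\ref{prop_free} these have connectivity at least $\frac23(r-j)+j$.
\end{proof}

\begin{remark}
The same argument transfers any stable range of slope at most one from $\Aut(F_r)$ to $A_r$, with any constant coefficients.
\end{remark}

\section{The stable homology}\label{sec_stable}
A map of finite sets $T\to T'$ induces a functor $\cG(T)\to\cG(T')$ by identifying special vertices and adding isolated ones. This is strictly functorial if we record a $T$-graph as a $\{0\}$-graph together with a map $L_0\to T$. Write $\kappa$ for the functor induced by $T\to\{0\}$.

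For $0,a\in T$, let $\omega_a$ be the functor which adds an edge from $0$ to $a$; thus $\omega_0=\sigma$. The functor $\prod_{a\neq0}\omega_a\colon\cG_g(\{0\})\to\cG_g(T)$ induces the inclusion
\[ \Aut(F_g)\to F_g^{|T|-1}\rtimes\Aut(F_g). \]
By Hatcher and Vogtmann~\cite{HV2}, this is an isomorphism on $H_i$ for $g\geq2i+4$. Its composite with $\kappa$ is $\sigma^{|T|-1}$. Therefore
\begin{equation}\label{eq_HV}
\kappa\colon\colim_gH_\ast(B\cG_g(T))\to H_\ast(\Aut_\infty)\quad\text{is an isomorphism.}
\end{equation}
We now pass from finite sets to simplicial sets. The last step of the proof is in the spirit of Quillen's treatment of group completion~\cite{Qu}.

\begin{theorem}\label{thm_stable}
The map $\colim_rH_\ast(A_r)\to H_\ast(\Aut_\infty)$ is an isomorphism.
\end{theorem}
\begin{proof}
The map is left inverse to the one induced by the inclusions $\Aut(F_r)\to A_r$. The composite of these inclusions with $\kappa$ is $\sigma^n$. So it suffices to show that $\kappa\colon\colim_rH_\ast(\cM_r\bY)\to H_\ast(\Aut_\infty)$ is an isomorphism. We prove this whenever $Y_0$ is a point and each $Y_i$ has a single vertex. By taking filtered colimits we may assume that the $Y_i$ are finite.

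Let $T_p$ be the set of $p$-simplices of $\bigsqcup_uY_u$, with projection $c\colon T_p\to T_0=S$. Let $\cG_r^p\subseteq\cG(T_p)$ be the preimage of $\cG_r(S)$. Then $\cM_r\bY$ is the realisation of $p\mapsto B\cG_r^p$. Fix $q$ and put
\[ M_p=\colim_rH_q(B\cG_r^p). \]
By the spectral sequence of a simplicial space, it suffices to show that $\kappa$ is a weak equivalence from $M$ to the constant simplicial group $H_q(\Aut_\infty)$.

The operators $\epsilon_a=\sigma^{-1}\omega_a$ on $M_p$, for $a\in T_p$, commute with each other. They are idempotent. Indeed, join a new vertex once to $a$ and twice to $0$; two collapses of this graph give a homotopy from $\omega_a^2$ to $\sigma\omega_a$. So $M$ is a simplicial module over the simplicial ring
\[ \Lambda_p=\ZZ[\epsilon_a:a\in T_p]/(\epsilon_a^2-\epsilon_a,\ \epsilon_0-1). \]
This ring has a basis of orthogonal idempotents
\[ e_U=\prod_{a\in U}\epsilon_a\prod_{b\notin U}(1-\epsilon_b),\qquad 0\in U\subseteq T_p. \]
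Let $J_p$ be the kernel of $c\colon\Lambda_p\to\Lambda_0$. It is spanned by the $e_U$ for which $U$ is not a union of fibres of $c$. Then $J$ is a simplicial ideal and $J_0=0$.

We first calculate $M/JM$. The group $M_p$ splits according to the partition of $T_p$ defined by the components of a graph. On a summand where $b$ lies in the component of $0$, we have $\epsilon_b=1$. This follows from $\kappa\omega_b=\kappa\sigma$, by applying~\eqref{eq_HV} to that component and using the K\"unneth formula.

Let $U\neq T_p$ be a union of fibres containing $0$. The operator $\prod_{a\in U}\epsilon_a$ lands in summands where the component of $0$ contains $U$. That component must also contain some $b\notin U$, since the graph becomes connected on applying $c$. Hence $e_UM_p=0$. For $U=T_p$, the group $e_UM_p$ is the summand of connected graphs. Since $\kappa\epsilon_a=\kappa$, the map $\kappa$ kills $JM$, and~\eqref{eq_HV} shows that it induces $M_p/J_pM_p\cong H_q(\Aut_\infty)$.

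It remains to show that $D=JM$ is acyclic. Each $J_p$ is generated by an idempotent. So the bar complex, with terms $J\otimes\Lambda^{\otimes t}\otimes D$, resolves $J\otimes_\Lambda D=D$ in each simplicial degree. The simplicial group $J\otimes\Lambda^{\otimes t}$ is degreewise free and vanishes in degree zero. If $D$ is $k$-connective, the Eilenberg--Zilber theorem shows that every term is $(k+1)$-connective, and then so is $D$. Induction on $k$ completes the proof.
\end{proof}

\section{The homology of automorphism groups}\label{sec_aut}
\subsection{The stable range}
\begin{proof}[Proof of Theorem~\ref{thm_A}]
By Corollary~\ref{cor_stab} and Theorem~\ref{thm_stable}, the cone of $A_r\to\Aut_\infty$ has no homology in degrees $d$ with $3d<2r$. Take $d=i$ and $d=i+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_aut}]
Proposition~\ref{prop_fib} and the homomorphism $\SAut(G)\to\Aut(F_r)$ give a map $B\SAut(G)\to B\Aut_\infty\times X_\bG$ over $X_\bG$. On homotopy fibres it is the map of Theorem~\ref{thm_A}. By the Serre spectral sequence its cone is $\frac23r$-connective. Galatius's theorem allows us to replace $\Aut_\infty$ by $\sym_\infty$.

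The map $B\Aut(F_r)\to B\Aut_\infty$ is a retract of this map. A range of slope $\lambda>2/3$ would therefore give a vanishing line of that slope for $H_d(\Aut(F_r),\Aut(F_{r-1});\FF_2)$. Wang~\cite{Wa} proves that there is no such line.
\end{proof}

\begin{corollary}
If $n\geq1$ and $2r\geq3i+4$, then $H_i(\SAut(G))\cong H_i(\SOut(G))$.
\end{corollary}
\begin{proof}
The map $A_r\to A_r(\bG)$ has a section, obtained by fixing an arrow from $0$ to $1$. So it is onto in homology. Its restriction to $\Aut(F_r)$ has a left inverse, and $H_i(\Aut(F_r))\cong H_i(A_r)$ in the stated range by Theorem~\ref{thm_A}. So the map is also injective on homology in that range. Now compare the two fibrations of Proposition~\ref{prop_fib}.
\end{proof}

\begin{example}
Let $2r\geq3i+4$. Then
\[ H_i(\Aut(\ZZ/2\ast F_r))\cong H_i(B\sym_\infty\times K(\ZZ/2,2)). \]
Thus the centre of a factor contributes even when that factor has no automorphisms. If instead all the $G_i$ in a Grushko decomposition have trivial centre, then $\Aut(G)$ has the same $i$th homology as the group $\sym_\infty\times((\prod_j\Out(G_j))\rtimes\sym_\bG)$.
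\end{example}

\subsection{The conjecture of Hatcher and Wahl}
To add a factor which is not infinite cyclic, we follow the strategy of~\cite{CDG}. Its essential ingredient is a bound on cross effects, which the degree theorem supplies for every $r$.

Fix $r$. For $I\subseteq[n]$ let $A^I$ be the group $A_r$ of the subtuple $(G_i)_{i\in I}$. It embeds in $A_r$ by fixing the other factors and taking $w_i=1$ for $i\notin I$. Killing those factors gives a retraction. The resulting idempotents satisfy $\pi_I\pi_J=\pi_{I\cap J}$. Hence
\begin{equation}\label{eq_cross}
H_q(A^I)=\bigoplus_{J\subseteq I}\cross_q(J),
\end{equation}
where $\cross_q(J)\subseteq H_q(A^J)$ is the common kernel of the retractions to proper subsets of $J$.

\begin{lemma}\label{lem_cross}
If $|J|>2q$ then $\cross_q(J)=0$.
\end{lemma}
\begin{proof}
We may assume that $J=[n]$. Call $i\in[n]$ \emph{pendant} in $\Gamma$ if it is a leaf adjacent to $0$. This property is preserved by collapses. The complex $C_\ast(A^I)$ is given by the subfunctor of $\Psi$ in which every $i\notin I$ is pendant, with its half-edge labelled by the vertex of $Y_i$.

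By~\eqref{eq_cross}, the total cofibre of the cube $I\mapsto C_\ast(A^I)$ has homology $\cross_\ast([n])$. This cofibre is $C(\cG_r(S);\overline\Psi)$, where $\overline\Psi$ is the quotient of $\Psi$ which has reduced chains $\widetilde C_\ast(Y_i)$ in place of $C_\ast(Y_i)$ at each pendant vertex.

Cut at $0$ as in Lemma~\ref{lem_cut}. A branch of type $(0,1,\{i\})$ now contributes $\widetilde C_\ast(Y_i)$, which is $1$-connective. Any other branch contributes $W(g,s,I)$ and satisfies $2g-2+s+|I|\geq|I|/2$. By Theorem~\ref{thm_degree} the total cofibre is $n/2$-connective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_HW}(a)]
We must show that the cone has no homology for $2d\leq m$. Add the Grushko factors of $K$ one at a time. It is then enough to add an indecomposable group which already occurs at least $m$ times. If this group is $\ZZ$ then $r\geq m$. By Corollary~\ref{cor_stab} and Proposition~\ref{prop_fib}, the cone has no homology for $3d<2r$, which includes $0<2d\leq m$.

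Otherwise call the group $K$, and suppose that it occurs exactly $m$ times in $\bG$. Put $Z=B\hAut(BK)$, $Z_k=(Z^k)_{h\sym_k}$ and $Z_{-1}=\emptyset$. Then $X_\bG\simeq X'\times Z_m$. For any connected $Z$, the complex $C_\ast(Z_k,Z_{k-1})$ is $k/2$-connective. For finite $Z$ this follows from the generators in~\cite[I.4]{CLM}, and the general case follows by taking colimits.

Consider the Serre spectral sequence of Proposition~\ref{prop_fib}. The monodromy is conjugation by $\Delta$, which permutes the summands of~\eqref{eq_cross}. Automorphisms and permutations of the factors outside $J$ centralise $A^J$. Let $V_{q,j}$ be the sum of the $\cross_q(J)$ over those $J$ which contain the first $j$ copies of $K$ and no others. By Shapiro's lemma, the $q$th row of the $E^2$-page is the homology of
\[ \bigoplus_jC_\ast(X'\times Z_j;V_{q,j})\otimes C_\ast(Z_{m-j}). \]
The local system $V_{q,j}$ is independent of $m$, and it vanishes for $j>2q$ by Lemma~\ref{lem_cross}. Adding a copy of $K$ acts on the last tensor factor, so its cone on this row is $(m+1-2q)/2$-connective. The map of $E^2$-pages is therefore bijective in total degrees less than $\lfloor m/2\rfloor$, and surjective in that degree. The same then holds on the abutments.
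\end{proof}

For the counterexample we quote two results. The automorphism group of a finitely generated group with infinitely many ends is acylindrically hyperbolic~\cite{GH}. If $N$ is an infinite normal subgroup of an acylindrically hyperbolic group, then some homogeneous quasimorphism of the whole group is non-zero on $N$~\cite{FW}.

\begin{proof}[Proof of Theorem~\ref{thm_HW}(b)]
Put $k=m+1$. Write $K^{\ast k}$ as the free product of cyclic groups $C_{p,j}$ of prime order $p$, for $j\in[k]$. Let $B=C_{3,1}\ast\cdots\ast C_{3,k}$. For $I\subseteq[k]$, let $\rho_I$ be the retraction of $B$ onto the free product $B_I$ of the factors indexed by $I$.

The subgroup $N=\bigcap_{I\neq[k]}\ker\rho_I$ is characteristic. It is infinite, since it contains an iterated commutator of the generators. As $B$ has trivial centre, we may regard $N$ as a normal subgroup of $\Aut(B)$. Homogeneous quasimorphisms are conjugation invariant. So the quoted results give an $\Aut(B)$-invariant homogeneous quasimorphism $f_0$ on $B$, and an element $w\in N$ with $f_0(w)\neq0$. Put
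\[ f=\sum_{I\subseteq[k]}(-1)^{k-|I|}f_0\circ\rho_I. \]
Then $f$ is a homogeneous quasimorphism which vanishes on $B_{[m]}$, and $f(w)=f_0(w)$. It is also $\Aut(B)$-invariant. Indeed, if $\phi\in\Aut(B)$ permutes the conjugacy classes of factors by $\tau$, then $\rho_{\tau I}\phi=\psi\rho_I$ for an isomorphism $\psi\colon B_I\to B_{\tau I}$, and $\psi$ extends to an automorphism of $B$.

The retraction $K^{\ast k}\to B$ has characteristic kernel, so each $\phi\in\Aut(K^{\ast k})$ induces $\bar\phi\in\Aut(B)$. For $p\neq3$ write $\phi(C_{p,j})=uC_{p,\phi(j)}u^{-1}$, where the index $\phi(j)$ may depend on $p$. The image $u_{p,j}(\phi)$ of $u$ in $B$ is well defined, and
\[ u_{p,j}(\phi\psi)=\bar\phi(u_{p,j}(\psi))\,u_{p,\psi(j)}(\phi). \]
It follows that
\[ \phi\mapsto\Bigl(\sum_{j=1}^kf(u_{p,j}(\phi))\Bigr)_{p\neq3} \]
is a homomorphism to the abelian group of real sequences modulo bounded sequences. It vanishes on $\Aut(K^{\ast m})$. Now take the automorphism which conjugates $C_{p,1}$ by $w^p$ for each $p\neq3$ and fixes all other factors. Its image is the unbounded sequence $(pf(w))_p$.
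\end{proof}

\subsection{Outside the stable range}
By Griffin's theorem, the homology of $\FR(G)$ for $r=0$ depends only on the homology groups of the factors. We close by showing that free factors bring in more. For a single group $K$, recall that $A_2(K)$ is the group of automorphisms of $K\ast F_2$ which fix $K$ pointwise.

\begin{proposition}\label{prop_cup}
The groups
\[ K=\langle a,b,c,d\mid[a,b][c,d]\rangle\quad\text{and}\quad K'=\langle a,b,c,d\mid[[a,b],[c,d]]\rangle \]
have the same integral homology, but $A_2(K)$ and $A_2(K')$ have different rational homology.
\end{proposition}
\begin{proof}
Neither relator is a proper power, so both presentation complexes are aspherical, with homology $\ZZ,\ZZ^4,\ZZ$. Write the rational homology as $H=\QQ1\oplus V\oplus\QQ z$. The reduced coproduct of $z$ is an element $\omega\in\Lambda^2V$. It is non-degenerate for $K$ and zero for $K'$.

Cut at the unique special vertex, working over $\QQ$. By Lemma~\ref{lem_leaf} each $W(g,1,\emptyset)$ is acyclic. So is $W(1,2,\emptyset)$: after removing a leaf and cutting, the only remaining term is $\partial\delta([2])_{h\sym_2}$, which is acyclic by Lemma~\ref{lem_der}. Thus only the rose and the theta graph contribute. By Example~\ref{ex_tripod}, the homology is that of the two-term complex
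\[ \theta\colon\bigl(\ker(\QQ^3\to\QQ)\otimes H^{\otimes3}\bigr)_{\sym_3}\to S^2(S^2H), \]
where $S^2$ is the graded symmetric square. The source and target are the same for both groups. If the Betti numbers agreed, then by induction on the degree so would the ranks of $\theta$.

The image of $\theta$ is spanned by the differences $E_i(x)-E_j(x)$ for $x\in H^{\otimes3}$, where $E_i$ collapses the $i$th edge. For instance $E_1$ is induced by $(y_1,y_2,y_3)\mapsto((y_1,y_2),(y_1,y_3))$. In degree three the target is spanned by $(z1)(v1)$, $(zv)(11)$ and $(uv)(w1)$, with $u,v,w\in V$. The relations from $x=u\otimes v\otimes w$ say exactly that $(uv)(w1)$ is alternating in $u,v,w$. For $x=z\otimes v\otimes1$ we then have
\[ E_2(x)-E_3(x)=(zv)(11),\qquad E_1(x)-E_2(x)=\pm\,\omega\wedge v. \]
So the cokernel in degree three is $V\oplus\Lambda^3V/(\omega\wedge V)$. It has dimension $4$ for $K$ and dimension $8$ for $K'$.
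\end{proof}

\end{document}
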